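\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\grad}{\operatorname{grad}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{example}{\bf Example}

\begin{document}

\title[Polar Transformations and Conormal Varieties]{On the invariance of the degrees of Polar Transformations \\ An approach through Conormal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Fassarella and Pereira: the degrees of the polar transformation of $F_1^{\lambda_1}\cdots F_k^{\lambda_k}$ do not depend on the complex exponents $\lambda_j$, provided these lie in an open half-plane bounded by a line through the origin. This contains Dolgachev's conjecture, first proved by Dimca and Papadima. We move the exponents and show, by computing one residue, that the points counted by the degrees cannot escape to the zero locus. No resolution of singularities, characteristic classes or Morse theory are needed.
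\end{abstract}

\maketitle

\section{Introduction}

The partial derivatives of a non-constant homogeneous polynomial $F\in\mathbb C[x_0,\ldots,x_n]$ define its {\bf polar transformation}
\begin{eqnarray*}
\nabla F:\mathbb P^n &\dashrightarrow& \check{\mathbb P}^n\\
x &\mapsto& \left[\frac{\partial F}{\partial x_0}(x):\ldots:\frac{\partial F}{\partial x_n}(x)\right],
\end{eqnarray*}
and $F$ is called {\bf homaloidal} when this map is birational. Dolgachev \cite{Do} found all the reduced homaloidal plane curves, and conjectured that repeating a factor of $F$ has no effect on whether $F$ is homaloidal.

Dimca and Papadima \cite{DP} proved the conjecture by Morse theory. They showed that the degree of $\nabla F$ is $(-1)^n\chi(U\setminus H)$, where $U$ is the complement of the zero locus $V(F)$ and $H$ is a generic hyperplane. Fassarella and Pereira \cite[Theorem 3]{FP} then obtained a stronger statement by algebro-geometric means. It covers all the degrees $\deg_i$ of the polar map, and products $\prod F_j^{\lambda_j}$ with complex exponents. They pass to a foliation of $\mathbb P^{n+1}$, compare its Gauss map both with the polar map and with the Gauss maps of its linear sections, and compute Chern classes of logarithmic differentials on a resolution of singularities; see also \cite{FM}. For polynomials there are two further proofs. Huh \cite{Huh} combines the theorem of Dimca and Papadima with a study of Jacobian ideals under hyperplane sections. Aluffi \cite{Al} uses his formula for the Chern--Schwartz--MacPherson class of a hypersurface, which rests on resolution of singularities.

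Each of these proofs identifies the degrees with invariants of $V(F)$. Our aim is to prove the full theorem of Fassarella and Pereira, Theorem \ref{T:main} below, without computing the degrees at all. The $i$-th degree counts the solutions in $U$ of a system of equations depending on $\lambda$, so it suffices to see that no solution runs into $V(F)$ when $\lambda$ moves. We show that, for $\lambda$ outside finitely many hyperplanes, the limits along $V(F)$ of the graphs of the polar maps lie in a fixed set of dimension less than $n$. Generic linear conditions miss such a set. The same argument works for every $i$, and its only tools are normalization, generic smoothness and transversality, and the implicit function theorem.

The ingredients have a history. The residues $\sum m_j\lambda_j$ and the hyperplanes on which they vanish appear in \cite[\S 3]{FP}, where they are read off from a resolution. Our family of graphs is a projective version of the variety $W^\sharp$ from the theory of $\mathcal D$-modules, which goes back to Kashiwara and Kawai \cite{KK}. Brian\c{c}on, Maisonobe and Merle proved that the components of $W^\sharp\cap\{F=0\}$ project onto hyperplanes with coefficients in $\mathbb N$, and that the fiber of $W^\sharp$ over $\lambda=0$ is Lagrangian; see the introduction of \cite{Ma}. Proposition \ref{P:limits} is an elementary relative of these two facts. Its proof, by restricting the tautological $1$-form to a divisor, follows the classical way of showing that limits of tangent hyperplanes form conormal varieties, cf.\ \cite{Ka,LT}. Similar hyperplanes govern the escape of critical points of likelihood functions in \cite{SV}. None of these results is assumed here. Our contribution is the direct route from this circle of ideas to the invariance of the degrees, which we have not found in the literature.

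Notation and the definition of the degrees occupy \S\ref{S:polar}. The limits of the graphs are studied in \S\ref{S:limits}. In \S\ref{S:main} we deduce the theorem, and close with an example and a corollary.

\section{Polar Transformations and Their Degrees}\label{S:polar}

Throughout, $F_1,\ldots,F_k\in\mathbb C[x_0,\ldots,x_n]$ are non-constant homogeneous polynomials, not necessarily irreducible or distinct. We set
\[
F=F_1\cdots F_k,\qquad U=\mathbb P^n\setminus V(F),\qquad P=\mathbb P^n\times\check{\mathbb P}^n .
\]
We write $a\cdot b=\sum a_jb_j$ and $\mathbb N=\{0,1,2,\ldots\}$.

\subsection{The Family of Polar Maps}
For $\lambda\in\mathbb C^k$, the multi-valued function $\mathbb F^\lambda=\prod F_j^{\lambda_j}$ has degree $\deg(\mathbb F^\lambda)=\sum\lambda_j\deg(F_j)$, and its logarithmic gradient is
\[
g(x,\lambda)=\sum_{j=1}^k\lambda_j\frac{\grad F_j(x)}{F_j(x)} .
\]
Euler's formula and the chain rule give
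\begin{equation}\label{E:basic}
g(x,\lambda)\cdot x=\deg(\mathbb F^\lambda),\qquad
g(x,\lambda)\cdot dx=\sum_{j=1}^k\lambda_j\frac{d(F_j(x))}{F_j(x)} .
\end{equation}
Let $T=\{\lambda\in\mathbb C^k \mid \deg(\mathbb F^\lambda)\neq0\}$. By the first identity, $g$ does not vanish when $F(x)\ne0$ and $\lambda\in T$. Hence
\[
U\times T\longrightarrow\check{\mathbb P}^n,\qquad (x,\lambda)\mapsto\nabla\mathbb F^\lambda(x)=[g(x,\lambda)]
\]
is a morphism. For fixed $\lambda$ it is the {\bf polar map} of $\mathbb F^\lambda$, and for $\mathbf 1=(1,\ldots,1)$ it is $\nabla F$.

\subsection{The Degrees}
Fix $0\le i\le n-1$, and let $\Sigma\subset\mathbb P^n$ and $L\subset\check{\mathbb P}^n$ be linear subspaces of dimensions $n-i$ and $i$. For a morphism $\phi:U\to\check{\mathbb P}^n$, the {\bf $i$-th degree} $\deg_i(\phi)$ is the number of points of $\overline{\phi^{-1}(L)}\cap\Sigma$ for generic $(\Sigma,L)$. Consider the system
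\begin{equation}\label{E:system}
x\in\Sigma\cap U,\qquad \phi(x)\in L .
\end{equation}
Locally it consists of $n-i$ equations in $n-i$ unknowns. We call a solution {\bf simple} if the Jacobian determinant of these equations is non-zero there, that is, if $\Sigma\times L$ is transverse to the graph of $\phi$ at the corresponding point.

Recall Kleiman's theorem \cite{Kl}: in a complex homogeneous space, a generic translate of a subvariety meets a given subvariety in the expected dimension or not at all, and does so transversally if both are smooth. The subvariety $\Sigma\times L$ has codimension $n$ in the homogeneous space $P$. Therefore:
\begin{enumerate}
\item[(a)] given a closed set $N\subset P$ with $\dim N<n$, a generic $\Sigma\times L$ is disjoint from $N$;
\item[(b)] given $\phi$, for generic $(\Sigma,L)$ the system \eqref{E:system} has exactly $\deg_i(\phi)$ solutions, all of them simple.
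\end{enumerate}
For the count in (b), apply (a) to $\overline\Gamma\setminus\Gamma$, where $\Gamma$ is the graph of $\phi$: it shows that $\overline{\phi^{-1}(L)}\cap\Sigma\subset U$. For the same reason $\deg_i(\phi)$ does not change when $U$ is shrunk, and so depends only on the rational map $\phi$.

\section{Limits of the Graphs along the Zero Locus}\label{S:limits}

We start with the classical bound on the dimension of a conormal variety.

\begin{lemma}\label{L:conormal}
Let $E$ be a smooth irreducible variety and let $x,\xi:E\to\mathbb C^{n+1}\setminus\{0\}$ be morphisms such that $\xi\cdot x=0$ and $\xi\cdot dx=0$ on $E$. Then the image of $([x],[\xi]):E\to P$ has dimension less than $n$.
\end{lemma}

\begin{proof}
Let $Y\subset\mathbb P^n$ be the closure of the image of $[x]$, and let $s=\dim Y$. By generic smoothness, for $q$ in a dense open subset of $E$ the point $[x(q)]$ is smooth on $Y$, and the projective tangent space of $Y$ at this point is spanned by $x(q)$ and the image of $dx_q$. The hypotheses say that the hyperplane $[\xi(q)]$ contains this tangent space. The hyperplanes containing a given $\mathbb P^s$ form a $\mathbb P^{n-s-1}$, so the image of $E$ has dimension at most $s+(n-s-1)=n-1$.
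\end{proof}

Let $Z\subset P\times T$ be the Zariski closure of
\[
\left\{\left(x,\nabla\mathbb F^\lambda(x),\lambda\right)\ \middle|\ x\in U,\ \lambda\in T\right\}.
\]
This set is the graph of a morphism on $U\times T$. Thus $Z$ is irreducible, and the points added by taking the closure all lie over $V(F)$.

\begin{proposition}\label{P:limits}
There are a finite set $M\subset\mathbb N^k\setminus\{0\}$ and a closed set $N\subset P$ with $\dim N<n$ such that every $(x,\xi,\lambda)\in Z$ with $x\in V(F)$ satisfies
\[
m\cdot\lambda=0\ \text{ for some } m\in M,\qquad\text{or}\qquad (x,\xi)\in N .
\]
\end{proposition}

\begin{proof}
Let $\widetilde Z\to Z$ be the normalization, a surjective morphism. The pre-image of $V(F)$ in $\widetilde Z$ is locally defined by one non-zero equation, so it is a finite union of prime divisors. It suffices to show, for each of these divisors $E$, that either $m\cdot\lambda$ vanishes identically on $E$ for some $m\in\mathbb N^k\setminus\{0\}$, or the image of $E$ in $P$ has dimension less than $n$.

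As $\widetilde Z$ is normal, it is smooth at the generic point of $E$. Take a smooth Zariski open set $W\subset\widetilde Z$ meeting $E$, on which $E$ has an equation $t=0$ with $dt$ nowhere zero. After shrinking $W$ around the generic point of $E$, we can lift the projection to $\mathbb P^n$ to a morphism $x:W\to\mathbb C^{n+1}\setminus\{0\}$, and factor out powers of $t$ to write
\[
F_j(x)=t^{m_j}u_j,\qquad g(x,\lambda)=t^{-r}\xi .
\]
Here $m_j\in\mathbb N$ and $r\in\mathbb Z$, while the functions $u_j$ and the vector $\xi$ are regular and nowhere zero on $W$. The vector $m=(m_1,\ldots,m_k)$ is non-zero because $F(x)$ vanishes on $E$. The projection to $\check{\mathbb P}^n$ equals $[\xi]$ on $W\setminus E$, hence on $W$. In this notation the identities \eqref{E:basic} read
\begin{equation}\label{E:residue}
\xi\cdot x=t^r\deg(\mathbb F^\lambda),\qquad
\xi\cdot dx=t^{r-1}\Big((m\cdot\lambda)\,dt+t\sum_{j=1}^k\lambda_j\frac{du_j}{u_j}\Big).
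\end{equation}

Suppose that $m\cdot\lambda$ does not vanish identically on $E$. Then the $1$-form in the large parentheses, as a section of $\Omega^1_W$, is non-zero at a generic point of $E$. Since $\xi\cdot dx$ is regular on $W$, this forces $r\ge1$. But $t$ and $dt$ both pull back to zero on $E\cap W$, so by \eqref{E:residue} the same is true of $\xi\cdot x$ and $\xi\cdot dx$. By Lemma \ref{L:conormal}, the image of $E\cap W$ in $P$ has dimension less than $n$, and hence so does the image of $E$.
\end{proof}

\section{The Main Result: Independence of the Exponents}\label{S:main}

\begin{theorem}\label{T:main}
Let $F_1,\ldots,F_k\in\mathbb C[x_0,\ldots,x_n]$ be non-constant homogeneous polynomials and let $\lambda\in\mathbb C^k$. If there is an $\mathbb R$-linear map $\mathfrak H:\mathbb C\to\mathbb R$ with $\mathfrak H(\lambda_j)>0$ for all $j$, then
\[
\deg_i\left(\nabla\mathbb F^\lambda\right)=\deg_i\left(\nabla(F_1\cdots F_k)\right),\qquad i=0,\ldots,n-1 .
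\]
More generally, these equalities hold for all $\lambda$ outside finitely many hyperplanes $m\cdot\lambda=0$ with $m\in\mathbb N^k\setminus\{0\}$.
\end{theorem}

\begin{proof}
Take $M$ and $N$ from Proposition \ref{P:limits}, and set
\[
T_0=\{\mu\in T\mid m\cdot\mu\ne0\text{ for all }m\in M\}.
\]
This is the complement in $\mathbb C^k$ of finitely many hyperplanes as in the statement, and it contains $\mathbf 1$. If all the $\mathfrak H(\lambda_j)$ are positive then $\mathfrak H(m\cdot\lambda)=\sum m_j\mathfrak H(\lambda_j)>0$ for every $m\in\mathbb N^k\setminus\{0\}$, so $\lambda\in T_0$. It is therefore enough to treat an arbitrary $\lambda\in T_0$.

Fix $i$. Choose $(\Sigma,L)$ so that $\Sigma\times L$ is disjoint from $N$, and so that (b) holds for both $\nabla\mathbb F^\lambda$ and $\nabla F$. The projection
\[
p:C=Z\cap(\Sigma\times L\times T_0)\longrightarrow T_0
\]
is proper, since $\Sigma\times L$ is projective. By Proposition \ref{P:limits}, no point of $C$ lies over $V(F)$. So for every $\mu\in T_0$ the fiber $p^{-1}(\mu)$ is exactly the set of solutions of \eqref{E:system} for $\phi=\nabla\mathbb F^\mu$.

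The solutions that are not simple form a Zariski closed subset $R\subset C$. Its image $p(R)$ is Zariski closed in $T_0$ by properness, and contains neither $\lambda$ nor $\mathbf 1$ by (b). Hence $T_1=T_0\setminus p(R)$ is a Zariski open subset of $\mathbb C^k$ containing both points; in particular it is connected. Over $T_1$ the map $p$ is proper and, by the implicit function theorem, a local homeomorphism. It is thus a finite covering, possibly empty, and we conclude that
\[
\deg_i\left(\nabla\mathbb F^\lambda\right)=\#\,p^{-1}(\lambda)=\#\,p^{-1}(\mathbf 1)=\deg_i(\nabla F). \qedhere
\]
\end{proof}

For positive integers $\lambda_j$ and irreducible $F_j$, the theorem says that the degrees of the polar map of a polynomial depend only on its zero locus. The case $i=0$ gives Dolgachev's conjecture.

Some hyperplanes do have to be excluded, as an example from \cite[\S 5]{FP} shows.

\begin{example}
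Let $n=2$ and $k\ge4$. Let $F_1,\ldots,F_{k-1}$ be pairwise non-proportional linear forms in $x_0,x_1$, and let $F_k=x_2$. Then $\deg_0(\nabla F)=k-2$, whereas $\deg_0(\nabla\mathbb F^\lambda)=1$ for every $\lambda\in(\mathbb C^*)^k$ with $\lambda_1+\cdots+\lambda_{k-1}=0$.
\end{example}

\begin{proof}
We have $g=(g_0,g_1,\lambda_k/x_2)$, where $g_0$ and $g_1$ involve only $x_0$ and $x_1$. A generic $x$ is determined by $[x_0:x_1]$ and $[g(x,\lambda)]$, so $\deg_0(\nabla\mathbb F^\lambda)$ is the degree of the map $[g_0:g_1]:\mathbb P^1\to\mathbb P^1$. For $\lambda=\mathbf 1$ this is the polar map of a square-free binary form of degree $k-1$, and has degree $k-2$. If $\lambda_1+\cdots+\lambda_{k-1}=0$ then $x_0g_0+x_1g_1=0$, and the map is $[-x_1:x_0]$.
\end{proof}

On the excluded hyperplanes the degrees can only drop. This also recovers \cite[Corollary 3]{FP}.

\begin{corollary}
For every $\lambda\in T$ and $i=0,\ldots,n-1$ we have $\deg_i(\nabla\mathbb F^\lambda)\le\deg_i(\nabla F)$. In particular,
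\[
\deg_i\left(\nabla(F_1F_2)\right)\ge\max\{\deg_i(\nabla F_1),\deg_i(\nabla F_2)\}.
\]
\end{corollary}

\begin{proof}
Choose $(\Sigma,L)$ and define $T_1$ as in the proof of Theorem \ref{T:main}. The set $T_1$ still contains $\mathbf 1$, so it is dense in $\mathbb C^k$, and for $\mu\in T_1$ the system \eqref{E:system} for $\nabla\mathbb F^\mu$ has exactly $\deg_i(\nabla F)$ solutions. The $\deg_i(\nabla\mathbb F^\lambda)$ solutions for $\lambda$ are simple, so they persist for all $\mu$ near $\lambda$. This proves the first inequality. For the second, take $k=2$ and $\lambda=(1,0)$ or $(0,1)$.
\end{proof}

\end{document}
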